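\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\title{Exactly three self-similar solutions\\ of the Yang--Mills equation in all sufficiently high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}\maketitle

\begin{abstract}
We prove that in every sufficiently high dimension $d$, even or odd, the spherically symmetric $SO(d)$ Yang--Mills equation has exactly three nonconstant smooth self-similar profiles, modulo reflection. At least three were known to exist for $d\ge11$, but the exact number had been determined only for odd $d\le101$. The result establishes a conjecture of Bizo\'n, Glogi\'c, and Wasserman in all but finitely many odd dimensions and extends it to even ones. The proof reduces smoothness at the light cone to convergence of a formal power series that does not depend on $d$. We also prove the existence of a second nontrivial smooth profile in $d=10$, which had been predicted by formal methods.
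\end{abstract}

\section{Introduction}

In $d$ space dimensions, a spherically symmetric magnetic Yang--Mills field with gauge group $\mathrm{SO}(d)$ is described by a solution of
\[
\phi_{tt}=\phi_{rr}+\frac{d-3}{r}\phi_r+\frac{d-2}{r^2}\phi(1-\phi^2).
\]
A self-similar solution $\phi=u(y)$, $y=r/(T-t)$, has a profile satisfying
\begin{equation}\label{profile}
y^2(1-y^2)u''+\bigl((d-3)y-2y^3\bigr)u'+(d-2)u(1-u^2)=0.
\end{equation}
By a \emph{smooth profile} we mean a nonconstant solution in $C^\infty[0,1]$, with $u$ and $-u$ identified. Each one describes blowup from smooth data, and we want to know how many there are.

The function $\frac12y^2(1-y^2)u'^2-\frac{d-2}4(1-u^2)^2$ is nonincreasing, which rules out $u(0)=0$. Every smooth profile is therefore one of the shots
\[
u(y;a)=1-ay^2+O(y^4),\qquad a\ne0 .
\]
Negative $a$ is easily excluded (see Section~\ref{sec:count}). We use two known facts, valid for $d\ge10$ and $a>0$. First, $0<u<1$ and $u'<0$ on $(0,1]$ \cite[Lemma~1]{BGW}. Second, a shot that is smooth at the light cone $y=1$ is analytic there; see \cite[Section~II]{BGW} for odd $d$ and \cite[Theorem~A.2]{B} for even $d$.

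For $d\ge11$ there are two rational profiles, $u_\pm=1-\alpha_\pm y^2/(y^2+\beta_\pm)$, where
\[
\alpha_\pm=2\pm2\sqrt{\frac{d-4}{3(d-2)}},\qquad
\beta_\pm=\frac{2(d-4)\pm\sqrt{3(d-2)(d-4)}}3 .
\]
Their shooting parameters $a_\pm=\alpha_\pm/\beta_\pm$ satisfy $d\,a_\pm\to6\mp2\sqrt3$ as $d\to\infty$. What is known about further profiles depends on the parity of $d$.

\paragraph{Odd dimensions.}
Bizo\'n, Glogi\'c, and Wasserman~\cite{BGW} identified the smooth profiles with the roots in $(0,1)$ of a resonance polynomial of degree $(d-5)/2$. They conjectured that there are exactly three for every odd $d\ge11$. Bizo\'n and Kluszczy\'nski~\cite{BK} proved that there are at least three, and confirmed the exact count by computation for $d\le101$.

\paragraph{Even dimensions.}
For $d=2m$, smoothness means the vanishing of the coefficient $B_m(a)$ of $(1-y)^{m-3/2}$ in the expansion of the shot at the light cone. By locating sign changes of $B_m$, Bizo\'n~\cite{B} proved that there are at least three smooth profiles for every even $d\ge12$. For $d=10$, where $u_-$ degenerates to zero, he derived a formal asymptotic formula for $B_5$ which predicts a second profile. These arguments give no upper bound.

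\medskip
We prove that the number of smooth profiles is exactly three for all sufficiently large $d$ (Theorem~\ref{main}). Parity plays no role in the upper bound. Put
\[
N=d-2,\qquad A=Na .
\]
There are three steps.
\begin{itemize}
\item For large $N$, the values of $A$ at smooth profiles are bounded independently of $N$.
\item As $N\to\infty$, the rescaled Taylor series of a shot tends to a formal series depending on $A$. This series converges at any limit of smooth profiles. If two profiles have the same limit, its $A$-derivative converges as well.
\item The limit series converges for at most three positive values of $A$, and at each of them its $A$-derivative diverges.
\end{itemize}
The argument uses compactness and gives no explicit threshold for $d$. The exact count thus remains open in finitely many dimensions.

Section~\ref{sec:large} treats large $a$ and includes a proof of the formula predicted for $d=10$. Section~\ref{sec:count} introduces the limit series and completes the count. The coefficient estimates are in the appendices.

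\section{Large-$a$ behavior}\label{sec:large}

With $x=1/y$ and $v(x)=u(y)$, equation~\eqref{profile} reads
\begin{equation}\label{veq}
(x^2-1)v''-(N-3)xv'+Nv(1-v^2)=0 .
\end{equation}

\subsection{A bound uniform in the dimension}

\begin{proposition}\label{prop:large}
There are $A_0$ and $N_0$ such that $Na\le A_0$ for every smooth profile with $N\ge N_0$.
\end{proposition}

\begin{proof}
Otherwise there is a sequence of smooth profiles with $N\to\infty$ and $Na\to\infty$. We continue them around the light cone in the complex plane. Smoothness forces the continuation to be real, and we show that it is not. The paths are progressive in the sense of WKB theory~\cite{Olver}. Below, $c$ and $C$ denote positive absolute constants.

Let $X=x^2$, and define $\tau$ and $p$ by
\[
v^2=\frac X{X+\tau},\qquad xv'=\frac{v(1-v^2)}{1-p}.
\]
Then $\tau>0$ and $p<1$ for $X\ge1$, and both are analytic at $X=1$. Equation~\eqref{veq} becomes
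\begin{equation}\label{ptau}
\frac{2(X-1)}N\,p_X=\Bigl(1-p+\frac2N+\frac1{NX}\Bigr)p-P,\qquad
\frac{X\tau_X}\tau=-\frac p{1-p},\qquad P=\frac{3(1+\tau)}{N(X+\tau)} .
\end{equation}

\emph{The real axis.}
As $X\to\infty$ we have $\tau\to2a$ and $Xp\to3(1+2a)/(N+4)$. For $X>1$ we have $0<P\le3/N$, so $p_X<0$ when $p=0$ and $p_X>0$ when $p=6/N$. Hence $0\le p\le6/N$ on $[1,\infty)$. It follows that $\tau_0:=\tau(1)\ge2a$, and that $|\log(\tau/\tau_0)|\le C/N$ on $[1,3]$. In particular,
\[
\varepsilon:=\frac1N+\frac1{N\tau_0}\longrightarrow0 .
\]

\emph{Continuation.}
Put $K=100$. For $K/N\le t<1$ consider the spiral
\[
X_t(\theta)=1+(1-t)e^{(\pi-\theta)/5+i\theta},\qquad0\le\theta\le\pi ,
\]
which starts in $(1,3)$ and ends at $t$. The arc $X_0$ is convex, so $0\le\arg X_0\le\frac\pi2+\arctan\frac15<\frac{2\pi}3$. Since $X_t=t+(1-t)X_0$, the arc $X_t$ lies in the same sector. Moreover, $|X_t|\ge t/2$ and $|X_t|\ge cs$, where $s=t+\pi-\theta$.

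Continue the solution of~\eqref{ptau} along $X_t$ as long as $|p|\le\frac1{20}$ and $|\log(\tau/\tau_0)|\le\frac1{10}$. On this part of the path,
\[
|P|\le C\omega,\qquad \omega:=\frac{\varepsilon\tau_0}{s+\tau_0}\ge\frac1{5N},
\]
and the factor in parentheses in~\eqref{ptau} is within $0.09$ of $1$. Using $dX/d\theta=(i-\frac15)(X-1)$, we obtain
\[
\frac{d|p|}{d\theta}\le-\frac N{20}|p|+CN\omega .
\]
Since $\omega$ increases with $\theta$ and initially $|p|\le6/N$, this gives $|p|\le C\omega\le C\varepsilon$. The equation for $\tau$ then yields
\[
\Bigl|\log\frac\tau{\tau_0}\Bigr|\le\frac CN+C\varepsilon\int_{1/N}^5\frac{\tau_0\,ds}{s(s+\tau_0)}\le C\varepsilon\log\frac1\varepsilon ,
\]
because $\min(N,N\tau_0)\le2/\varepsilon$. Both assumed bounds are improved, so the solution exists on the whole spiral.

The value of $p$ at the endpoint depends analytically on $t\in[K/N,1)$. It is real for $t$ near $1$, since the profile is analytic at $X=1$. It is therefore real at $t=K/N$.

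\emph{The limit.}
On the spiral with $t=K/N$, put $Z=NX$ and $Y=p/\varepsilon$. For bounded $Z$ we have $X/\tau_0\to0$ and $\tau/\tau_0\to1$, so $P/\varepsilon\to3$. Along a subsequence, $Y$ converges to a bounded solution of
\[
2Y_Z+(1+1/Z)Y=3
\]
on the ray $K+(i-\frac15)[0,\infty)$, and $Y(K)$ is real. Multiply by $\frac12Z^{1/2}e^{Z/2}$, integrate, and move the contour to the upper side of the real axis. The result is
\[
K^{1/2}e^{K/2}Y(K)=\frac32\int_{-\infty+i0}^KZ^{1/2}e^{Z/2}\,dZ .
\]
The right-hand side has imaginary part $\frac32\int_0^\infty s^{1/2}e^{-s/2}ds>0$, a contradiction.
\end{proof}

\subsection{The exceptional dimension $d=10$}

We use the following rigorous results of \cite[Section~3 and Appendix~A]{B}. The function $B_5$ is continuous on $(0,\infty)$ and vanishes exactly at the smooth profiles, and $B_5'(a_+)>0$. Near the zero solution, $B_5$ is an analytic function of the data $(v,v')$ at a fixed point $x_1>1$ close to $1$. The linear part of this function is the coefficient of $(x-1)^{7/2}$ in the corresponding solution of the linearized equation. Formula~\eqref{B5} below was obtained in~\cite{B} by formal matching; we prove it with a Wronskian identity.

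\begin{theorem}\label{ten}
For $d=10$,
\begin{equation}\label{B5}
B_5(a)\sim-\frac{64\sqrt2}{35}\,a^{-2}\qquad\text{as }a\to\infty .
\end{equation}
Consequently there is a smooth profile with $a>a_+$.
\end{theorem}

\begin{proof}
The linear part of~\eqref{veq} with $N=8$ annihilates $F=x^2+\frac14$. Since the Wronskian below vanishes at infinity,
\[
W(x):=\frac{Fv'-F'v}{(x^2-1)^{5/2}}=-8\int_x^\infty\frac{Fv^3}{(s^2-1)^{7/2}}\,ds .
\]
The function $\psi=av/F$ satisfies $|\psi'|\le ax|W|$. As $a\to\infty$, the shot converges to the static core: $v(t\sqrt a)\to t^2/(1+t^2)$ for $t>0$ \cite[Section~2]{B}. For fixed $\delta>0$, dominated convergence gives
\[
\psi(\delta\sqrt a)\to\frac1{1+\delta^2},\qquad a^2W(\delta\sqrt a)\to-\frac2{(1+\delta^2)^2}.
\]
Now decrease $x$ from $\delta\sqrt a$ to $x_1$. As long as $\psi\le2$, the integral gives $a^2|W(x)-W(\delta\sqrt a)|\le C\delta^2$, with $C$ depending only on $x_1$. For small $\delta$ and large $a$ this implies $a^2|W|\le3$, and hence $\psi\le1+\frac32\delta^2<2$. The bounds therefore hold down to $x_1$. Thus $v(x_1)$ and $v'(x_1)$ are $O(a^{-1})$, and letting $\delta\to0$ shows that $a^2W(x_1)\to-2$.

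For solutions of the linearized equation, $W$ is constant. It equals $0$ for $F$, and $35/(32\sqrt2)$ for the solution with leading term $(x-1)^{7/2}$. Since $B_5$ is odd in the data,
\[
B_5(a)=\frac{32\sqrt2}{35}\,W(x_1)+O(a^{-3}),
\]
which proves~\eqref{B5}. As $B_5$ is positive just beyond $a_+$, it has a zero in $(a_+,\infty)$.
\end{proof}

\section{Counting profiles from the limit series}\label{sec:count}

Write
\[
1-u=w=\sum_{n\ge1}w_n\zeta^n,\qquad\zeta=y^2/N,\qquad w_1=A .
\]
Equation~\eqref{profile} gives
\begin{equation}\label{wrec}
w_n=\frac N{N+2n}\left((2n-1)w_{n-1}-\frac{[3w^2-w^3]_n}{2n-2}\right),\qquad n\ge2,
\end{equation}
where $[\,\cdot\,]_n$ is the coefficient of $\zeta^n$. If $A<0$, induction gives $-w_nN^{-n}\ge c\,n^{-(N+1)/2}$ with $c>0$. By Pringsheim's theorem such a shot is not smooth on $[0,1]$. So only $A>0$ matters.

Denote the polynomials defined by~\eqref{wrec} by $w_n^N(A)$. For fixed $n$ they converge, as $N\to\infty$, to polynomials $w_n^\infty(A)$. In general these grow factorially with $n$; for instance,
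\begin{equation}\label{atzero}
\partial_Aw_n^\infty(0)=(2n-1)!! .
\end{equation}
Smoothness excludes such growth, as we show in Appendix~\ref{app:uniform}.

\begin{proposition}\label{prop:uniform}
For every $A_0$ there is $r_0>0$ with the following property. If $N$ is sufficiently large and the shots with parameters $A,A'\in[0,A_0]$ are smooth at $y=1$, then
\[
\sum_{n\ge1}\bigl|w_n^N(A)-w_n^N(A')\bigr|\,r_0^{n-1}\le100\,|A-A'| .
\]
\end{proposition}

The constant shot $A'=0$ is allowed here. We must now decide when the series $w^\infty=\sum w_n^\infty\zeta^n$ converges, meaning that its radius of convergence is positive. With $\xi=\zeta^{-1/2}$, the series $v=1-w^\infty$ formally solves
\[
v_{\xi\xi}+\xi v_\xi=f,\qquad f=v(1-v^2)=w(1-w)(2-w).
\]
For $A>0$ we take $w$ as the independent variable and put
\[
V=v_\xi^2=4\zeta^3w_\zeta^2=w^3U(w),\qquad U=\sum_{n\ge0}U_nw^n,\qquad \ell=1/A .
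\]
By the analytic inverse function theorem, convergence of $w^\infty$ implies convergence of $U$. If $\partial_Aw^\infty$ also converges, then so does $\partial_\ell U$: apply the same theorem to the family $w^\infty+t\,\partial_Aw^\infty$.

The quantity $h=\xi v_\xi=f+\frac12V'$ satisfies $hV'=2(h'+1)V$. That is,
\[
fV'-6(1-w)^2V=VV''-\tfrac12V'^2 ,
\]
or, in terms of coefficients,
\begin{equation}\label{Urec}
2nU_n-3(n-2)U_{n-1}+(n-5)U_{n-2}=\frac12\sum_{i+j=n-1}c_{ij}U_iU_j,
\end{equation}
where $c_{ij}=(i+j+1)^2+2-3ij$. Starting from $U_0=4\ell$, we find $U_1=12\ell^2-6\ell$ and
\begin{equation}\label{factor}
U_n=3\ell\,q(\ell)\,g_n(\ell)\quad(n\ge2),\qquad q(\ell)=1-12\ell+24\ell^2 .
\end{equation}
Here the $g_n$ are polynomials, with $g_2=1$ and $g_3=(52\ell-1)/6$. The roots $\ell_\pm=(3\pm\sqrt3)/12$ of $q$ are the limits of $1/(Na_\pm)$. The explicit profiles have thus been factored out, and Appendix~\ref{app:coeff} deals with what remains.

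\begin{proposition}\label{prop:limit}
The series $\sum g_n(\ell)w^n$ diverges for every $\ell>0$, with at most one exception $\ell_\star$. If the exception occurs, then $0.072<\ell_\star<0.082$ and $\sum g_n'(\ell_\star)w^n$ diverges.
\end{proposition}

Combining the three propositions gives the classification.

\begin{theorem}\label{main}
There is $d_0$ such that, for every integer $d\ge d_0$, equation~\eqref{profile} has exactly three nonconstant solutions that are smooth on $[0,1]$, modulo reflection. They are $u_+$, $u_-$, and a profile $u_\star$ whose shooting parameter satisfies
\[
\lim_{d\to\infty}d\,a_\star=1/\ell_\star\in(12.1,\,13.9).
\]
\end{theorem}

\begin{proof}
By~\eqref{factor} and Proposition~\ref{prop:limit}, $U$ can converge only at $\ell_+$, $\ell_-$, and $\ell_\star$. At each of these points $\partial_\ell U$ diverges. Indeed, for $n\ge2$ its coefficients are $3\ell q'g_n$ at $\ell_\pm>0.1$, and $3\ell qg_n'+(3\ell q)'g_n$ at $\ell_\star$.

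Take any sequence of smooth profiles with $N\to\infty$. By Proposition~\ref{prop:large}, their parameters $A_N$ have a subsequential limit $A\in[0,A_0]$. Proposition~\ref{prop:uniform} with $A'=0$ gives $|w_n^N(A_N)|/A_N\le100r_0^{1-n}$. Letting $N\to\infty$ and using~\eqref{atzero}, we see that $A\ne0$ and that $w^\infty$ converges at $A$. Hence $1/A\in\{\ell_+,\ell_-,\ell_\star\}$.

Suppose that two such sequences, with $A_N\ne A_N'$, have the same limit $A$. The difference quotients in Proposition~\ref{prop:uniform} tend to $\partial_Aw_n^\infty(A)$. So $\partial_Aw^\infty$ converges, and so does $\partial_\ell U$, which is impossible.

If there were four smooth profiles for arbitrarily large $N$, two of them would have the same limit along a subsequence. Thus there are at most three for large $N$. There are at least three by~\cite{BK} for odd $d$ and by~\cite{B} for even $d$. Finally, the third profile cannot share a limit with $u_+$ or $u_-$, so $\ell_\star$ exists and $Na_\star\to1/\ell_\star$.
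\end{proof}

In particular, the resonance polynomial of~\cite{BGW} has exactly three distinct roots in $(0,1)$ for all sufficiently large odd $d$.

\appendix

\section{Uniform analyticity of smooth profiles}\label{app:uniform}

We prove Proposition~\ref{prop:uniform}. Write $\|\varphi\|_r=\sum|\varphi_n|r^n$, and let $N\ge24$ and $1/N\le r\le1/8$.

\paragraph{A linear estimate.}
Suppose that
\[
\varphi_n=\frac N{N+2n}\Bigl((2n-1)\varphi_{n-1}+\frac{F_n}{2n-2}\Bigr),\qquad n\ge2,
\]
and that either $r=1/N$ or $\varphi_nr^n\to0$. We claim that
\begin{equation}\label{lin}
\|\varphi\|_r\le48\bigl(r|\varphi_1|+\|F\|_r\bigr).
\end{equation}
The multipliers $\mu_n=rN(2n-1)/(N+2n)$ increase with $n$. Let $n_1\le\infty$ be the last index with $\mu_n\le1$; for $r=1/N$ we have $n_1=\infty$. For $3\le n\le n_1/2$,
\[
\mu_n\le\frac{\mu_n}{\mu_{2n}}\le\frac{N+4n}{2N+4n}\le\frac n{n+2},
\]
and also $\mu_2\le\frac12$. Hence $\mu_{j+1}\cdots\mu_n\le24j^2/n^2$ for $1\le j\le n\le n_1$. The sum of these products over $n$ is at most $48j$. We solve the recurrence forwards for $n\le n_1$, and backwards from infinity for $n>n_1$, where it gives
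\[
|\varphi_n|r^n\le\sum_{j>n}\frac{|F_j|r^j}{2j-2}.
\]
Summing over $n$ and using $j\le2j-2$ proves~\eqref{lin}.

\paragraph{Enlarging the disc.}
Choose $r_0\le1/8$ with $60A_0r_0\le5\cdot10^{-4}$, and let $N>1/r_0$. Put $M(r)=\|w\|_r$. Whenever \eqref{lin} applies, $M\le48(A_0r+3M^2+M^3)$. For $r\le r_0$ it follows that
\begin{equation}\label{boot}
M(r)\le10^{-3}\quad\Longrightarrow\quad M(r)\le5\cdot10^{-4}.
\end{equation}
At $r=1/N$ only the forward recurrence is used, and induction on partial sums gives $M\le10^{-3}$. Thus $w$ is bounded in the disc $|y^2|<1$.

A bounded solution extends analytically across every boundary point other than $y^2=1$, since the equation then bounds its derivative too. A smooth shot also extends across $y^2=1$. Its radius of convergence $R$ in $\zeta$ therefore exceeds $1/N$. By continuity of $M$ and~\eqref{boot}, $M(r)\le5\cdot10^{-4}$ for $r<\min(R,r_0)$. If $R\le r_0$, the same extension argument would apply on the whole circle $|\zeta|=R$, a contradiction. Hence $R>r_0$ and $M(r_0)\le5\cdot10^{-4}$.

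The difference $\varphi$ of two smooth shots satisfies the linear recurrence with $\|F\|_{r_0}\le0.004\,\|\varphi\|_{r_0}$. The proposition now follows from~\eqref{lin}.

\section{Taylor coefficient estimates}\label{app:coeff}

We prove Proposition~\ref{prop:limit} by trapping ratios of consecutive coefficients between explicit barriers. This technique was used for linear Yang--Mills recurrences in~\cite{CDGH,BK,B}; for estimates of divergent series from nonlinear recurrences, see~\cite{CCK}. We treat separately the half-line $\ell\ge0.082$, the interval $I=(0,0.072]$, and the circle
\[
\Gamma=\{\ell\in\mathbb C:\ |\ell-0.077|=0.005\},
\]
which surrounds the gap between them. We write $t^\pm=\max(\pm t,0)$.

\subsection{The recurrence and the starting inequalities}

For $n\ge4$, equations~\eqref{Urec} and~\eqref{factor} give
\begin{equation}\label{grec}
2ng_n=D_ng_{n-1}-C_ng_{n-2}+\frac32\ell q\sum_{\substack{i+j=n-1\\ i,j\ge2}}c_{ij}g_ig_j,
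\end{equation}
where
\[
D_n=3n-6+4\ell(n^2+2),\qquad C_n=n-5+6\ell(1-2\ell)(n^2-3n+8).
\]
The weights satisfy
\begin{equation}\label{cij}
0<c_{ij}\le(i+1)(i+3)\qquad(j\le i).
\end{equation}
Set
\[
x_n=-g_n,\qquad E_n=2nx_n-(n-4)x_{n-1},\qquad\rho_n=\frac{E_n}{E_{n-1}},\qquad\eta=3|q|\sum_{j=4}^9|x_j| .
\]
All inductions will start at $n=12$. The polynomials needed to initialize them are computed from~\eqref{grec}. Their rational coefficients in the variable $\lambda=100\ell$ are shown, rounded, in the following tables.
{\small
\[
\begin{array}{c|rrrrr}
&g_4/\ell&g_5/\ell&g_6/\ell&g_7/\ell&g_8/\ell\\\hline
1&-4&0.45&-0.05&-0.04642857&-0.04285714\\
\lambda&0.96&-0.81&0.22033333&-0.03921429&-0.01621429\\
\lambda^2&&0.1278&-0.164&0.07620857&-0.02114571\\
\lambda^3&&&0.019724&-0.034698&0.02360451\\
\lambda^4&&&&0.00344808&-0.0077832\\
\lambda^5&&&&&0.0006718752
\end{array}
\]
\[
\begin{array}{c|rrr}
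&E_9/\ell&E_{10}/\ell&E_{11}/\ell\\\hline
1&0.5&0.5&0.5\\
\lambda&0.22814286&0.26104762&0.29654762\\
\lambda^2&-0.05717571&0.08483857&0.09757743\\
\lambda^3&0.28756097&-0.06729274&0.03693127\\
\lambda^4&-0.16659350&0.11858157&-0.04370226\\
\lambda^5&0.036833803&-0.054023425&0.047224489\\
\lambda^6&-0.0025958249&0.0103396225&-0.0179052052\\
\lambda^7&&-0.00067578803&0.00306439111\\
\lambda^8&&&-0.000188753747
\end{array}
\]}%
On $\Gamma$ put $\ell=0.077+0.005z$, $|z|=1$. With errors smaller than $0.02$,
\begin{equation}\label{circlepoly}
\begin{aligned}
E_9/\ell&\approx0.505-13.948z-5.349z^2-0.838z^3-0.066z^4,\\
E_{10}/\ell&\approx1.840-25.059z-11.213z^2-2.148z^3-0.223z^4,\\
E_{11}/\ell&\approx3.619-50.944z-25.698z^2-5.735z^3-0.727z^4-0.056z^5 .
\end{aligned}
\end{equation}
Direct calculation with these polynomials gives the following starting inequalities.
\begin{itemize}
\item[(S1)] For $\ell\ge0.082$: $g_3,\dots,g_{11}>0$ and $g_{11}\ge15\ell g_{10}$.
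\item[(S2)] For $0.1\le\ell\le0.4$: $g_n\le2\ell(n+2)g_{n-1}$ for $3\le n\le11$, and $g_n\ge\ell(n+4)g_{n-1}$ for $7\le n\le11$.
\item[(S3)] On $I\cup\Gamma$: $\max(4|x_6|,10|x_7|,11|x_8|)\le|E_9|$ and $7|x_5x_6|\le(|x_5|+|x_6|)|E_9|$.
\item[(S4)] On $I$: $x_8>0$, $E_9>0$, and
\[
1\le\rho_{10}\le e^{12\ell},\quad1+5\ell\le\rho_{11}\le e^{12\ell},\quad\eta\le0.07+4\ell,\quad0<qE_{11}\le0.8\,\ell e^{45\ell}.
\]
\item[(S5)] On $\Gamma$: $|\rho_{10}|\ge1.5$, $|\rho_{11}|\ge1.8$, $\eta\le7|\ell|$, and $|qE_{11}|\le23|\ell|$.
\end{itemize}
For the ratios in (S5), apply the triangle inequality to $E_{10}-(1.8+0.115z)E_9$ and to $E_{11}-(2.04+0.11z)E_{10}$. The arithmetic in this appendix was done without computer algebra. After replacing the exponentials by their Taylor polynomials of degree eight, (S1)--(S5) are algebraic inequalities in one real variable, which can be rechecked in exact arithmetic.

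\subsection{The half-line $\ell\ge0.082$}

We show by induction that $g_n\ge\ell(n+4)g_{n-1}>0$ for $n\ge11$, which implies divergence. For $n\ge12$, the hypothesis at $n-1$ gives
\[
D_ng_{n-1}-C_ng_{n-2}-2n\ell(n+4)g_{n-1}\ge(n-2)\Delta_ng_{n-1},
\]
where
\[
\Delta_n=3+2\ell(n-2)-\frac{C_n^+}{\ell(n+3)(n-2)} .
\]
If $C_n\le0$, then $\Delta_n>0$. With $C_n$ in place of $C_n^+$, the expression increases with $n\ge12$. So if $C_n>0$, then
\begin{equation}\label{Delta}
\Delta_n\ge29.28\,\ell-1.64-\frac7{150\ell}>0 .
\end{equation}
When $q\ge0$, the last term of~\eqref{grec} is nonnegative and the induction closes.

When $q<0$, we have $0.1<\ell<0.4$, and we also carry along the upper bound in (S2). It propagates because $D_n-C_n/(2\ell(n+1))\le4\ell n(n+2)$. This follows from $n^2-3n+8\ge(n+1)(n-4)$ and $6-40\ell\le7/(26\ell)$.

For $2\le j\le i=n-1-j$ we have $i\ge6$, so~\eqref{cij} and the ratio bounds give
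\[
\ell^2c_{ij}g_ig_j\le g_{i+2}\,g_j\le\theta_jg_{n-1},\qquad
\theta_j=\prod_{l=3}^j2(l+2)\Big/\prod_{l=n+2-j}^{n-1}(l+4).
\]
Here $\theta_2=1$, and $\theta_j$ is largest when $n=\max(12,2j+1)$. These largest values are $\frac23,\frac47,\frac8{13},\frac8{13}$ for $j=3,\dots,6$. After that, consecutive values have ratio $(j+7)/(2j+5)<1$. Hence $\sum_j\theta_j\le(n-2)/3$, and the last term of~\eqref{grec} is at least $-(n-2)|q|\ell^{-1}g_{n-1}$. By~\eqref{Delta},
\[
\ell\Delta_n-|q|\ge53.28\,\ell^2-13.64\,\ell+\tfrac{143}{150}>0,
\]
since the discriminant is negative. This closes the induction.

\subsection{A comparison identity}

Separating the terms of~\eqref{grec} that contain $g_2$ or $g_3$, we obtain for $n\ge12$
\begin{equation}\label{Erec}
E_n=(1+\ell k_1)E_{n-1}+\ell k_2E_{n-2}+\ell k_3E_{n-3}+\ell k_4x_{n-4}-S_n,
\end{equation}
where
\begin{align*}
S_n&=\frac32\ell q\sum_{\substack{i+j=n-1\\ i,j\ge4}}c_{ij}x_ix_j,\\
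k_1&=2n+2+\frac6{n-1},\\
k_2&=1-2n+\frac{12}{n-1}-\frac{36}{n-2}+6\ell\Bigl(n-1+\frac6{n-2}\Bigr),\\
k_3&=\frac n2-1+\frac{15}{n-1}-\frac{72}{n-2}+\frac{69}{n-3}-\ell\Bigl(15n-42-\frac{72}{n-2}+\frac{270}{n-3}\Bigr)\\
&\quad+36\ell^2\Bigl(n-3+\frac{11}{n-3}\Bigr),\\
k_4&=-\frac{90}{n-1}+\frac{360}{n-2}-\frac{276}{n-3}+\ell\Bigl(17n^2-141n+724-\frac{360}{n-2}+\frac{1080}{n-3}\Bigr)\\
&\quad-36\ell^2\Bigl(8n^2-71n+310+\frac{44}{n-3}\Bigr)+624\ell^3(n^2-9n+38).
\end{align*}

On both $I$ and $\Gamma$ we shall prove bounds
\begin{equation}\label{barrier}
r_l\le|\rho_l|\le R_l\qquad(l\ge12),
\end{equation}
where $r_l$ is increasing and $1\le r_{11}\le|\rho_{11}|$. Assume that they hold for $l<n$. Then $|E_9|\le\dots\le|E_{n-1}|$. From (S3) and $2ix_i=E_i+(i-4)x_{i-1}$, induction on $i$ gives
\begin{equation}\label{xbound}
(i+3)|x_i|\le|E_{\max(i,9)}|\qquad(7\le i<n).
\end{equation}

Write $S_n=S_n'+S_n''$, where $S_n'$ contains the terms with $\min(i,j)\le9$. By~\eqref{cij} and~\eqref{xbound},
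\begin{equation}\label{Slow}
|S_n'|\le|\ell|(n-4)\,\eta\,|E_{n-3}| .
\end{equation}
The two pairs not covered by~\eqref{xbound} are $(6,5)$ and $(6,6)$. Their weights are $56$ and $63$, and (S3) applies to them directly.

For $10\le j\le i$, the ratio bounds give $|E_jE_i|\le T_j|E_{11}E_{n-3}|$, where
\[
T_{10}=\frac1{r_{11}\prod_{l=11}^{18}r_l},\qquad T_{11}=\frac1{\prod_{l=12}^{20}r_l},\qquad
\frac{T_{j+1}}{T_j}=\frac{R_{j+1}r_{j+1}}{r_{2j-1}r_{2j}}\quad(j\ge11).
\]
There are at most $(n-19)^+/2$ such pairs, and $|x_j|\le|E_j|/13$. With $T=\sup_jT_j$, we get
\begin{equation}\label{Shigh}
|S_n''|\le\frac3{26}|\ell|\,n\,(n-19)^+\,T\,|qE_{11}|\,|E_{n-3}| .
\end{equation}

\subsection{The interval $I$}

Put $\sigma=\ell n$ and $s=\ell(n+1)$. We prove that $\rho_n$ is positive and satisfies~\eqref{barrier} with
\[
r_n=\min(e^{3\sigma/8},\,1+\sigma),\qquad R_n=\min(e^s,\,1+2.05s).
\]
Since $r_n\to\infty$, this implies divergence.

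For $\sigma\le4.5$ the minimum in $r_n$ is the exponential. Hence $T_{10}\le e^{-47\ell}$ and $T_{11}=e^{-54\ell}$, and $T_{j+1}/T_j\le e^{\ell(22-j)/8}$ when $\ell j\le2.25$. For larger $j$, the linear upper bounds on $R_{j+1}$ and $r_{j+1}$ give $T_{j+1}<T_j$. Thus $T\le e^{-45\ell}$. The induction hypothesis also gives $x_i>0$ for $8\le i<n$. By (S4) and~\eqref{Shigh},
\[
0\le S_n''\le0.1\,\ell^2n(n-12)E_{n-3}.
\]

With $\Sigma=k_1+k_2+k_3$, write~\eqref{Erec} as
\begin{equation}\label{diff}
\begin{split}
E_n-E_{n-1}={}&\ell k_1(E_{n-1}-E_{n-2})+\ell(k_1+k_2)(E_{n-2}-E_{n-3})\\
&+\ell\Sigma E_{n-3}+\ell k_4x_{n-4}-S_n .
\end{split}
\end{equation}
Here $0\le x_{n-4}\le E_{n-3}/(n-1)$. For $n\ge12$ and $\ell\in I$, the formulas for the $k_j$ give
\begin{gather*}
\frac{2n^2}{n-1}\le k_1\le2.05(n+1),\qquad0\le k_1+k_2\le\tfrac34(n+1),\\
\Sigma+\frac{k_4^+}{n-1}+(n-4)(0.07+4\ell)\le\tfrac34(n+1),\\
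\Sigma-\frac{k_4^-}{n-1}\ge n\bigl(\tfrac12-9\ell+23\ell^2\bigr)+\tfrac32+16\ell .
\end{gather*}
The last bound combines $\Sigma\ge n(\frac12-9\ell+30\ell^2)+1.79+16\ell$ with $k_4\ge-3-7\ell^2n(n-1)$.

\paragraph{The upper bound.}
Drop $S_n''$ in~\eqref{diff}, and use~\eqref{Slow} and $1\le\rho_{n-1}\le e^s$. This gives
\[
\rho_n\le1+2.05s\Bigl(1-\frac1{\rho_{n-1}}\Bigr)+\frac{3s}{4\rho_{n-1}}\le1+s\,(2.05-1.3e^{-s})\le R_n .
\]

\paragraph{The lower bound.}
Equation~\eqref{diff} gives
\begin{equation}\label{lower}
\rho_n\ge1+\ell k_1\Bigl(1-\frac1{\rho_{n-1}}\Bigr)+\frac{\sigma G}{\rho_{n-1}\rho_{n-2}},\qquad
G=0.43-0.1\sigma-11.8\ell+23\ell^2+\frac{1.78+32\ell}n .
\end{equation}
We claim that $G\ge b:=\min(\frac38,\frac12-\frac23\sigma)$. With $t=12/n\in(0,1]$,
\[
G-\tfrac12+\tfrac23\sigma\ge(0.148t-0.07)+(0.566-0.984t+0.222t^2)\sigma+0.159t^2\sigma^2 .
\]
For $t\ge\frac23$, this quadratic in $\sigma$ has negative discriminant. For $t\le\frac23$, it is increasing and is positive at $\sigma=\frac3{16}$. This proves the claim for $\sigma\ge\frac3{16}$. For $\sigma\le\frac3{16}$ the claim follows because $G$ decreases there with $\sigma$ at fixed $t$.

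Replace $G$ by $b$ in~\eqref{lower}. The resulting expression increases with $\rho_{n-1}$, so we may also replace $\rho_{n-1}$ by $r_{n-1}$. The function $1-1/r_n$ is concave in $\sigma$ and vanishes at $\sigma=0$, so
\[
\ell k_1(1-1/r_{n-1})\ge2\sigma(1-1/r_n).
\]
Moreover, $1\le\rho_{n-2}\le e^\sigma$ and $1\le r_n/r_{n-1}\le1.03$. Therefore $\rho_n\ge r_n$ follows from
\[
\min\bigl(e^{-\sigma}b,\ 1.03\,b\bigr)\ge(r_n-1)\Bigl(\frac{r_n}\sigma-2\Bigr).
\]
This is an elementary inequality in the single variable $\sigma$, valid for all $\sigma>0$. The induction is complete.

\subsection{The circle $\Gamma$}

Let $L=|\ell|\in[0.072,0.082]$. We prove that $\operatorname{Re}\rho_n\ge r_n$ and $|\rho_n|\le R_n$ for $n\ge12$, with
\[
r_n=L(n+8),\qquad R_n=3L(n+9).
\]
By (S5), $|\rho_{10}|\ge r_{10}$ and $|\rho_{11}|\ge r_{11}$. We have $T_{10}<1/60$, $T_{11}<1/130$, and
\[
\frac{T_{j+1}}{T_j}=\frac{3(j+9)(j+10)}{(2j+7)(2j+8)} .
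\]
This ratio exceeds $1$ only for $j\le33$, and its product over $11\le j\le33$ is less than $26$. Hence $T\le0.2$.

On $\Gamma$, for $n\ge12$, the formulas for the $k_j$ give
\[
|k_2|\le1.6n+1.4,\qquad|k_3|+\frac{|k_4|}{n-1}\le9L(n-4).
\]
Combining these with (S5), \eqref{Erec}, and \eqref{xbound}--\eqref{Shigh}, we obtain
\begin{align*}
|\rho_n-1-\ell k_1|&\le\frac{1.6n+1.4}{n+7}+\frac{(n-4)\bigl(16+(n-19)^+\bigr)}{(n+6)(n+7)}\\
&\le1+L\,(0.997k_1-n-8).
\end{align*}
It suffices to check the second inequality at $L=0.072$. For $n\ge29$, its two sides are separated by $2.6$. For $12\le n\le28$, the closest case is $n=12$, where they are less than $1.459$ and greater than $1.465$, respectively. Since $\operatorname{Re}\ell\ge0.997L$, it follows that $\operatorname{Re}\rho_n\ge r_n$. Also $|\rho_n|\le2+L(2k_1-n-8)\le R_n$.

\paragraph{At most one exceptional value.}
By~\eqref{circlepoly} and Rouch\'e's theorem, $E_{11}$ has exactly one zero inside $\Gamma$. Since $\operatorname{Re}\rho_n>0$ on $\Gamma$, so does every $E_n$ with $n\ge11$. In addition, $\min_\Gamma|E_n|$ grows faster than any exponential.

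Suppose that $\sum g_nw^n$ converges at two points inside $\Gamma$, or that it converges at one such point together with $\sum g_n'w^n$. Let $\Lambda_n$ be the affine function of $\ell$ that interpolates $E_n$ at the two points, or to first order at the single point. Then $\max_\Gamma|\Lambda_n|$ grows at most exponentially. For large $n$, Rouch\'e's theorem shows that $E_n-\Lambda_n$ has exactly one zero inside $\Gamma$, counted with multiplicity. By construction it has at least two. This contradiction completes the proof of Proposition~\ref{prop:limit}.

\end{document}
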